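\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Setting}[Theorem]{Setting}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\KS}{K^{\fS}}
\newcommand{\Kp}{\hat{K}_{\fp}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lr}{\cL_{\rm ring}(K)}
\newcommand{\Talm}{T_{{\rm almost},\fS,e}}

\begin{document}

\title[Decidability of fields of totally $\fS$-adic numbers]
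{A short proof of the decidability of\\ large fields of totally $\fS$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fehm's theorem that the theory of almost all fields
$\KS(\bs)$ is decidable and that every sentence holds with a computable rational
probability. The proof rests on one statement about points on curves and one
back-and-forth argument. It needs no description of the absolute Galois groups
of these fields.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A finite set $\fS$ of places of a number field $K$ determines the field $\KS$ of
totally $\fS$-adic numbers, which is the compositum of all finite extensions of
$K$ in which every place of $\fS$ splits completely. Given
$\bs=(\sigma_1,\dots,\sigma_e)\in\Gal(K)^e$, write $\KS(\bs)$ for the set of
elements of $\KS$ fixed by every $\sigma_i$. Let $\Talm$ be the set of sentences
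of the language of rings, with constants from $K$, that are true in $\KS(\bs)$
for all $\bs$ outside a set of Haar measure zero.

The arithmetic of these fields was investigated by Jarden--Razon \cite{JR} and
Geyer--Jarden \cite{GJ}, and their absolute Galois groups were determined by
Haran--Jarden--Pop \cite{HJP}. On this basis Fehm \cite{Fehm} obtained the
following result.

\begin{Theorem}\label{intro}
For every number field $K$, every finite set $\fS$ of places of $K$ and every
$e\geq0$, the theory $\Talm$ is decidable.
\end{Theorem}

Special cases are due to Jarden--Kiehne \cite{JK} for empty $\fS$, to
Fried--Haran--V\"olklein \cite{FHV} for the totally real numbers, and to Ershov
\cite{Ershov} for numbers that are totally $p$-adic at finitely many primes $p$.
We reprove the theorem in its strong form \cite[Theorem~11.12]{Fehm}, which
allows Hilbertian base fields and computes the probability of each sentence
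(Theorem~\ref{main}).

The proof in \cite{Fehm}, the only earlier one we know, recovers the local and
Galois-theoretic information from the pure field $\KS(\bs)$. For this it uses the
main theorems of \cite{GJ} and \cite{HJP}, the definability results of
\cite{Fehm13}, an embedding theorem of Pop, the Galois characterization of
$p$-adically closed fields, and a model theory of group piles. We put the
information into the structure from the start, by keeping the algebraic closure,
the $\sigma_i$ and the family of all real and $p$-adic closures. Of a finite tuple
we record how the $\sigma_i$ permute it and which coordinates lie in which
closures. For almost all $\bs$, any admissible prescription of these data on a
curve is realized by a point (Proposition~\ref{solvable}). This is a first-order
axiom scheme, and it is exactly what a back-and-forth argument needs
(Lemma~\ref{forth}). None of the tools just listed is used. We quote only textbook
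facts on curves, Hilbertian fields, saturated models, and real closed and
$p$-adically closed fields.

Several ideas are borrowed. Lemma~\ref{existence} is a form of the existence
theorem behind the local-global principle of Moret-Bailly \cite{MB},
Green--Pop--Roquette \cite{GPR} and Pop \cite{Pop}, and is proved by their method.
Lemma~\ref{hilbert} goes back to Geyer \cite{Geyer}. Combining the two with a
measure argument is the strategy of \cite{GJ}. Recording Galois and local data on
covers is the idea of Galois stratification \cite{FS,FHV}, and our families of
closures correspond to the group piles of \cite{HJP}. The axiom scheme resembles
those for fields with several orderings \cite{vdD} and for difference fields
\cite{CH}. The last step, via test sentences, follows \cite{JK}.

\section{Preliminaries on curves and Hilbertian fields}

\noindent
We fix notation and prove the two arithmetic lemmas that we need.

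A {\bf local prime} $\fp$ of a field $K$ of characteristic zero is an archimedean
ordering, or a valuation with value group $\mathbb{Z}$ and finite residue field.
It has a positive cone resp.\ valuation ring $\cO_\fp$, an absolute value
$|\cdot|_\fp$, and a completion $\Kp$, which is $\mathbb{R}$ or a finite extension
of some $\mathbb{Q}_p$. We embed the algebraic closure $\tilde K$ of $K$ into an
algebraic closure of $\Kp$ and put $K_\fp=\tilde K\cap\Kp$.

\begin{Setting}\label{set1}
Throughout, $K$ is a countable Hilbertian field of characteristic zero, $\fS$ is a
finite set of local primes of $K$, $e\geq0$, and $\mu$ is the (complete) Haar
probability measure on $\Gal(K)^e$. We put
$\KS=\bigcap_{\fp\in\fS}\bigcap_{\gamma\in\Gal(K)}\gamma K_\fp$, and define
$\KS(\bs)$ and $\Talm$ as in the introduction.
\end{Setting}

An element $t\in K$ is {\bf small} if $|t|_\fp$ is small for every $\fp\in\fS$.
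Let $L\subseteq\KS$ be finite over $K$. A {\bf place} of $L$ will mean a pair
$\nu=(\fp,\iota)$, where $\fp\in\fS$ and $\iota\colon L\to\Kp$ is a $K$-embedding.
We write $k_\nu$ for $\Kp$, made into an extension of $L$ by $\iota$. Since
$L\otimes_K\Kp=\prod_\iota k_{(\fp,\iota)}$, weak approximation for $K$ shows that
$L$ is dense in $\prod_\nu k_\nu$.

\begin{Lemma}\label{existence}
Let $C$ be a smooth absolutely irreducible curve over $L$. For each place $\nu$ of
$L$, let $\cU_\nu$ be a nonempty finite family of nonempty open subsets of
$C(k_\nu)$. Then there is a nonconstant $f\in L(C)$ such that, for all
sufficiently small $t\in K$ and all $\nu$, the zeros of $f-t$ over the algebraic
closure of $k_\nu$ all lie in $\bigcup\cU_\nu$, and every member of $\cU_\nu$
contains one of them.
\end{Lemma}

\begin{proof}
We may assume that $\fS\neq\emptyset$ and that $C$ is projective, of genus $g$ and
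with Jacobian $J$. Fix a divisor $H>0$ over $L$, and remove its support from the
given open sets. These are infinite, since $C(k_\nu)$ is a one-dimensional
manifold. Call a divisor over $k_\nu$ \emph{good} if it is a sum of distinct
points of $\bigcup\cU_\nu$ and meets every member of $\cU_\nu$. We first find
$m\geq1$ and good divisors $Z_\nu$ linearly equivalent to $mH$.

In any infinite subset of $C(k_\nu)$ one can choose, one after the other, $g$
distinct points that are not all zeros of one nonzero regular differential. Call
their sum $Q$ \emph{non-special}. The Abel--Jacobi map $C^g\to J$ is \'etale at
such a tuple. By the inverse function theorem, we can therefore change the class
of $Q$ by any element of $J(k_\nu)$ close to $0$ by moving its points slightly.

After replacing $H$ by a multiple, choose good divisors $A_\nu$ of degree
$\deg H$, each containing two disjoint non-special divisors $Q_\nu$ and $Q'_\nu$.
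Give the points of $A_\nu$ disjoint open neighbourhoods, each contained in all
members of $\cU_\nu$ that contain the point. Points will be moved only inside
these neighbourhoods. Moving $Q_\nu$ can change its class by any element of some
open neighbourhood $V_\nu$ of $0$. The group $\prod_\nu J(k_\nu)$ is compact, so
there is $m\geq1$ with $[mH-mA_\nu]\in V_\nu$ for all $\nu$.

Now modify $mA_\nu$ as follows. Move $m-1$ of the copies of $Q'_\nu$ off $Q'_\nu$,
so slightly that the class of the difference with $mH$ stays in $V_\nu$. Then move
one copy of $Q_\nu$ to make that class zero. The divisor now has the form
$Q'_\nu+B$ with $B$ disjoint from $Q'_\nu$. Finally, move the points of $B$ so
that they become distinct, and restore the class by moving $Q'_\nu$. If these last
moves are small enough, the result $Z_\nu$ is good.

Let $\cL(mH)$ be the Riemann--Roch space over $L$, and let
$f_\nu\in\cL(mH)\otimes_Lk_\nu$ have divisor $Z_\nu-mH$. The zeros of $f_\nu$ are
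simple. By the implicit function theorem, every element of
$\cL(mH)\otimes_Lk_\nu$ close to $f_\nu$ has a $k_\nu$-rational zero close to each
point of $Z_\nu$. It has at most $\deg(mH)$ zeros, so its zero divisor is good.
By density we can choose $f\in\cL(mH)$ close to all $f_\nu$. For small $t$, the
function $f-t\in\cL(mH)$ is then close to all $f_\nu$ as well.
\end{proof}

\begin{Lemma}\label{hilbert}
Let $D$ be a smooth absolutely irreducible curve over a finite extension $N$ of
$K$, and let $\varphi\in N(D)$ be nonconstant of degree $d$. Then there are
arbitrarily small $t\in K$ such that $\varphi^{-1}(t)$ consists of $d$ points of
$D(\tilde K)$ that are conjugate over $N$.
\end{Lemma}

\begin{proof}
Every Hilbert subset of $N$ contains a Hilbert subset of $K$ \cite[12.2.3]{FJ}.
So for finitely many functions $\psi\in N(D)$ of degree $d$ there are infinitely
many $a\in K$ such that each fibre $\psi^{-1}(a)$ has the stated form: apply
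Hilbertianity to the minimal polynomials of primitive elements of the extensions
$N(D)/N(\psi)$.

Let $B=\{0,1,\dots,|\fS|\}$, and fix $\varepsilon>0$ with
$|b-b'|_\fp>2\varepsilon$ for all distinct $b,b'\in B$ and all $\fp\in\fS$. By
weak approximation there are arbitrarily small $c\in K^\times$. Choose
$a\in K\smallsetminus B$ as above for the functions $b+c/\varphi$, $b\in B$. For
each $\fp$, at most one $b\in B$ satisfies $|a-b|_\fp\leq\varepsilon$. Hence some
$b$ satisfies $|a-b|_\fp>\varepsilon$ for all $\fp$, and we take $t=c/(a-b)$.
\end{proof}

\section{Point problems}

\noindent
This section introduces the structures we work with and proves the statement
that will become our main axiom.

\begin{Definition}
A {\bf frame} $\bO=(\Omega,\Gamma,\bs,(R_\fp)_{\fp\in\fS})$ consists of an
algebraically closed field $\Omega\supseteq K$, a group $\Gamma$ acting on
$\Omega$ by $K$-automorphisms, a tuple $\bs\in\Gamma^e$, and subfields
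$K\subseteq R_\fp\subseteq\Omega$. We put
$\cX_\fp=\{\gamma R_\fp:\gamma\in\Gamma\}$ and
$$
 M=\{a\in\Omega:\ \sigma_ia=a\mbox{ for all }i,\mbox{ and }
 a\in R\mbox{ for all }R\in\cX_\fp,\ \fp\in\fS\},
$$
and let $\Gamma_M$ be the pointwise stabilizer of the field $M$ in $\Gamma$. It
contains the $\sigma_i$. The {\bf standard frame} of $\bs\in\Gal(K)^e$ is
$(\tilde K,\Gal(K),\bs,(K_\fp)_{\fp\in\fS})$. In it, $M=\KS(\bs)$.
\end{Definition}

\begin{Definition}
The {\bf pattern} $\chi_R(y)\in\{0,1\}^n$ of an $n$-tuple $y$ over a field $R$ has
entry $1$ at position $j$ if and only if $y_j\in R$. The {\bf profiles} of
$y\in\Omega^n$ are the finite sets
$$
 \Pi_\fp(y)=\{\chi_R(y):R\in\cX_\fp\}
           =\{\chi_{R_\fp}(\gamma y):\gamma\in\Gamma\},\qquad\fp\in\fS.
$$
\end{Definition}

To keep all conditions visibly first-order, we use curves of a special shape.

\begin{Definition}\label{curve}
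A {\bf basic curve} is a subset $D\subseteq\Omega^n$, $n\geq2$, given by
$$
 h(y_1,y_2)=0,\qquad u(y_1)\neq0,\qquad u(y_1)y_j=h_j(y_1,y_2)\quad(3\leq j\leq n),
$$
where $h,h_j,u$ are polynomials over $\Omega$ such that $u\neq0$, $h$ is
irreducible and involves the second variable $Y_2$, and $\partial h/\partial Y_2$
has no zero on $D$. Thus $D$ is a smooth irreducible curve, closed in
$\{u(y_1)\neq0\}$.
\end{Definition}

Let $G$ be a group of permutations of the $n$ coordinates. It acts on $\Omega^n$,
commuting with $\Gamma$, and on $\{0,1\}^n$. Let $s(y)$ be the tuple of
coefficients of $\prod_{g\in G}(X_0+\sum_j(gy)_jX_j)$. Then $s(y)=s(z)$ if and
only if $Gy=Gz$. We write $s(z)\in R$ if all entries of $s(z)$ lie in $R$, in
which case $z$ is algebraic over $R$. Suppressing $G$ from the notation, put
$$
 \chi_R(D)=\{\chi_R(z): z\in D,\ s(z)\in R\}.
$$

\begin{Definition}\label{problem}
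A {\bf point problem} in a frame consists of a basic curve $D\subseteq\Omega^n$, a
group $G$ of permutations of the coordinates that fixes the first one, elements
$g_1,\dots,g_e\in G$, and $G$-invariant sets $\cI_\fp\subseteq\{0,1\}^n$ for
$\fp\in\fS$. It is {\bf admissible} if the following hold:
\begin{enumerate}
\item[(A1)] Each point of $D$ has pairwise distinct coordinates, and each $gD$,
 $g\in G$, is equal to $D$ or disjoint from $D$.
\item[(A2)] $W=\bigcup_{g\in G}gD$ is stable under $\Gamma_M$, and
 $\sigma_iD=g_iD$ for all $i$.
\item[(A3)] For each $\fp\in\fS$, every set $\chi_R(D)$, $R\in\cX_\fp$, meets
 $\cI_\fp$, and the union of these sets contains $\cI_\fp$.
\end{enumerate}
A {\bf solution} is a point $y\in D$ with $\sigma_iy=g_iy$ for all $i$ and
$\Pi_\fp(y)=\cI_\fp$ for all $\fp\in\fS$.
\end{Definition}

\begin{Proposition}\label{solvable}
For almost all $\bs\in\Gal(K)^e$, every admissible point problem in the standard
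frame of $\bs$ has a solution.
\end{Proposition}

\begin{proof}
There are only countably many point problems over $\tilde K$, so we may fix one
that is admissible for some $\bs$. Then (A1) and (A3) hold, as they do not involve
$\bs$. By (A2), the field of definition $L$ of $W$ over $K$ is a finite extension
of $K$ inside $\KS$. Let
$$
 \Delta=\{\bs\in\Gal(K)^e:\sigma_iD=g_iD\mbox{ for all }i\}\subseteq\Gal(L)^e,
$$
and let $Z$ be the set of $\bs\in\Delta$ for which the problem has no solution. We
must show that $\mu(Z)=0$. The set $\Delta$ is open-closed. Profiles do not depend
on $\bs$, and the condition $\sigma_iy=g_iy$ is open, so $Z$ is closed.

By (A1), $W$ is a smooth curve on which $G$ acts freely, and $G$ is transitive on
its components. So $C=W/G$ is a smooth absolutely irreducible curve over $L$, and
$q\colon W\to C$ is finite \'etale, with the $G$-orbits as geometric fibres.

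\emph{Part A: Local open sets.}
The places of $L$ are the pairs $\nu=(\fp,\gamma|_L)$ with $\gamma\in\Gal(K)$, and
$C(k_\nu)=(\gamma C)(\Kp)$. For $I\in\cI_\fp$, let $U(\fp,\gamma,I)$ be the set of
$v\in(\gamma C)(\Kp)$ that lie below a geometric point $z$ of $\gamma D$ with
$\chi_{\Kp}(z)=I$.

This set is open. Indeed, given $v$ and $z$, choose a finite Galois extension
$k/\Kp$ over which $\gamma D$ and $z$ are defined. As $q$ is \'etale, each
$v'\in(\gamma C)(\Kp)$ near $v$ lifts to some $z'\in(\gamma D)(k)$ near $z$. For
$\tau\in\Gal(k/\Kp)$ we have $\tau z=gz$ and $\tau z'=g'z'$ with $g,g'\in G$.
Since $\tau$ is continuous and $z$ has distinct coordinates, $g=g'$ once $z'$ is
near enough to $z$. The coordinates of $z'$ are distinct too, so $\tau$ fixes
$z_j$ if and only if it fixes $z_j'$. Hence $\chi_{\Kp}(z')=I$.

Let $\cU_\nu$, for $\nu=(\fp,\iota)$, be the finite family of all nonempty sets
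$U(\fp,\gamma,I)$ with $\gamma|_L=\iota$ and $I\in\cI_\fp$. If
$R=\gamma^{-1}K_\fp$ and $I\in\chi_R(D)\cap\cI_\fp$, then $U(\fp,\gamma,I)$ is
nonempty. So by (A3) each $\cU_\nu$ is nonempty, and for each $I\in\cI_\fp$ some
$U(\fp,\gamma,I)$ is nonempty. Choose $f\in L(C)$ by Lemma~\ref{existence}, and
let $d$ be the degree of $\varphi=f\circ q|_D$.

\emph{Part B: A point with the right profiles.}
Let $N\supseteq L$ be any finite Galois extension of $K$ over which $D$ is
defined. By Lemma~\ref{hilbert} there is $t\in K$, small enough for
Lemma~\ref{existence}, such that $\varphi^{-1}(t)$ is a single $\Gal(N)$-orbit of
$d$ points of $D$. Pick $y$ in it. We claim that $\Pi_\fp(y)=\cI_\fp$ for every
$\fp\in\fS$.

For $\gamma\in\Gal(K)$, the point $\gamma y$ lies above a zero of $\gamma f-t$,
and this zero belongs to a member of $\cU_{(\fp,\gamma|_L)}$. So some point in the
$G$-orbit of $\gamma y$ has its pattern over $\Kp$ in $\cI_\fp$. As $\cI_\fp$ is
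$G$-invariant, $\chi_{K_\fp}(\gamma y)\in\cI_\fp$.

Conversely, given $I\in\cI_\fp$, choose $\gamma$ with
$U(\fp,\gamma,I)\neq\emptyset$. This set contains a zero of $\gamma f-t$, so there
is a point $z$ of $\gamma D$ with $(\gamma\varphi)(z)=t$ and $\chi_{\Kp}(z)=I$.
Then $z$ is algebraic over $K$ and $\gamma^{-1}z\in\varphi^{-1}(t)$. Hence
$z=\gamma\rho y$ for some $\rho\in\Gal(N)$, and $I\in\Pi_\fp(y)$.

\emph{Part C: The measure.}
Let $(\tau_1,\dots,\tau_e)\in\Delta$. The point $\tau_i^{-1}g_iy$ lies on $D$. It
even lies in $\varphi^{-1}(t)$, since $f\circ q$ is $G$-invariant and defined over
$L$. So the $\rho\in\Gal(N)$ with $\tau_i\rho y=g_iy$ form a coset of a subgroup of
index $d$. Thus $y$ is a solution for a proportion $d^{-e}$ of the $\bs$ in each
coset of $\Gal(N)^e$ contained in $\Delta$. It follows that
$$
 \mu(Z)\leq(1-d^{-e})\,\mu\bigl(Z\cdot\Gal(N)^e\bigr).
$$
The number $d$ does not depend on $N$. Since $Z$ is closed, letting $N$ grow gives
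$\mu(Z)\leq(1-d^{-e})\mu(Z)$, so $\mu(Z)=0$.
\end{proof}

\section{Axiomatization}

\noindent
We now axiomatize a class of frames in which the theory of $M$ is determined by
the action of $\bs$ on $\tilde K$. The notion of a $\fp$-closed field and the
facts we use about it are collected in Appendix~\ref{app}.

We regard frames as structures with two sorts, $\Omega$ and $\Gamma$. The language
has the ring operations, the group operations, the action, constants for the
$\sigma_i$ and for the elements of $K$, and predicates $R_\fp$ and $O_\fp$ on
$\Omega$. In a standard frame, $O_\fp$ is the positive cone resp.\ valuation ring
of $K_\fp$. The sets $M$ and $\Gamma_M$ are definable, and so is each condition
$\Pi_\fp(y)=\cI$.

\begin{Definition}
Let $T$ consist of the axioms for frames, including the diagram of $K$, and of
sentences saying:
\begin{enumerate}
\item[(T1)] $\Gamma$ is transitive on the roots of each irreducible polynomial in
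 $K[X]$.
\item[(T2)] $(R_\fp,O_\fp)$ is $\fp$-closed for each $\fp\in\fS$.
\item[(T3)] The fixed field of $\Gamma_M$ in $\Omega$ is $M$.
\item[(T4)] Every admissible point problem has a solution.
\end{enumerate}
In (T4) there is one sentence for each choice of $n$, $G$, $(g_i)$, $(\cI_\fp)$
and of a bound on the degrees in Definition~\ref{curve}. It quantifies over the
coefficients of $h,h_j,u$, expresses the irreducibility of $h$ as the absence of a
factorization, and transcribes Definitions~\ref{curve} and~\ref{problem}.
\end{Definition}

Every standard frame satisfies (T1)--(T3). By Proposition~\ref{solvable}, almost
all standard frames are therefore models of $T$.

\begin{Definition}
A {\bf base} of a frame is a countable subfield $K\subseteq A\subseteq\Omega$ that
is the algebraic closure of $A\cap M$. It is stable under $\Gamma_M$. A
{\bf partial isomorphism} between frames $\bO$ and $\bO'$ is a $K$-isomorphism
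$\alpha\colon A\to A'$ between bases that satisfies
$\alpha\sigma_i=\sigma_i'\alpha$ for all $i$ and preserves the profiles of all
finite tuples.
\end{Definition}

An element lies in $M$ if and only if it is fixed by all $\sigma_i$ and all its
profiles are $\{1\}$. Hence a partial isomorphism maps $A\cap M$ onto $A'\cap M'$.

\begin{Lemma}\label{descent}
Let $A$ be a base of a model of $T$, let $D$ be a basic curve with coefficients in
$A$, let $G$ be a group of permutations of the coordinates, and let
$R\in\cX_\fp$. Then
$$
 \chi_R(D)=\{\chi_{R\cap A}(z):z\in D\cap A^n,\ s(z)\in R\cap A\}.
$$
\end{Lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. The field $R$ is $\fp$-closed, and
$R_0=R\cap A$ is algebraically closed in $R$, so $R_0\prec R$ by
Proposition~\ref{facts}(2). Also, $A$ is algebraic over $R_0$, as
$A\cap M\subseteq R_0$. Let $y\in D$ with $s(y)\in R$. By Lemma~\ref{bounded},
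$y\in(NR)^n$ for some finite extension $N$ of $R_0$, which we may take to contain
the coefficients of $D$. A basis $1=\omega_1,\dots,\omega_r$ of $N/R_0$ is also a
basis of $NR/R$. Expand an unknown $z\in(NR)^n$ in this basis. The conditions
$z\in D$, $s(z)\in R$ and $\chi_R(z)=\chi_R(y)$ then become a Boolean combination
of polynomial equations over $R_0$ in $nr$ unknowns. This has a solution in $R$,
hence one in $R_0$.
\end{proof}

\begin{Lemma}\label{forth}
Let $\bO$ and $\bO'$ be $\aleph_1$-saturated models of $T$, and let $t\in M$. Then
every partial isomorphism $A\to A'$ extends to one whose domain contains $t$.
\end{Lemma}

\begin{proof}
Identify $A$ with $A'$, and put $E=A\cap M=A\cap M'$. We may assume that
$t\notin A$. Let $B$ be the algebraic closure of $E(t)$ in $\Omega$.

\emph{Part A: Reduction to a finite tuple.}
We look for a map $\beta\colon B\to\Omega'$ that is the identity on $A$, respects
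sums and products, satisfies $\beta\sigma_i=\sigma_i'\beta$, and preserves
profiles. Such a map is a field embedding with $\beta(t)\in M'$, so its image is a
base and it is the required extension. These demands are first-order conditions
on the countably many unknowns $\beta(b)$, $b\in B$. By saturation, it suffices to
meet those that concern a given finite subset of $B$.

Enlarge this subset so that it is stable under $\Gal(E(t))$ and can be listed
without repetition as $y=(y_1,\dots,y_n)$, where $y_1=t$ and $E(y)=E(t,y_2)$. Each
$\gamma\in\Gamma_M$ fixes $E(t)$, so $\gamma y=g_\gamma y$ for a unique
permutation $g_\gamma$ of the coordinates, which fixes the first one. Put
$$
 G=\{g_\gamma:\gamma\in\Gamma_M\},\qquad g_i=g_{\sigma_i},\qquad
 \cI_\fp=\Pi_\fp(y).
$$
Then $G$ is a group, and $\cI_\fp$ is $G$-invariant because
$g_\gamma\Pi_\fp(y)=\Pi_\fp(\gamma y)=\Pi_\fp(y)$. Let $\bar D$ be the locus of
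$y$ over $A$, an irreducible curve. It suffices to find $y'\in\bar D(\Omega')$
with $\sigma_i'y'=g_iy'$ and $\Pi_\fp(y')=\cI_\fp$ for all $i$ and $\fp$, for then
$y_j\mapsto y_j'$ meets all conditions on the coordinates of $y$.

\emph{Part B: An admissible problem in $\bO$.}
Let $h$ be the irreducible polynomial of $(t,y_2)$ over $A$. Choose
$0\neq u\in A[Y_1]$ such that $u(t)y_j\in A[t,y_2]$ for all $j$. We also let $u$
vanish at the first coordinates of the finitely many points of $\bar D$ where
$\partial h/\partial Y_2$ vanishes, or two coordinates agree, or $\bar D$ meets a
translate $g\bar D\neq\bar D$. Replacing $u$ by the product of its conjugates over
$E$, we may assume that $u\in E[Y_1]$. Then $D=\{z\in\bar D:u(z_1)\neq0\}$ is a
basic curve with coefficients in $A$ that contains $y$ and satisfies (A1).

For $\gamma\in\Gamma_M$, both $\gamma\bar D$ and $g_\gamma\bar D$ are the locus of
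$\gamma y$ over $A$. Hence $\gamma D=g_\gamma D$, which gives (A2). The tuple
$s(y)$ is fixed by $\Gamma_M$, so $s(y)\in M$ by (T3). Thus
$\chi_R(y)\in\chi_R(D)$ for all $R\in\cX_\fp$, which gives (A3).

\emph{Part C: Transfer to $\bO'$.}
Let $D'$ be the basic curve in $\bO'$ defined by the same polynomials as $D$. We
check that $D'$, $G$, $(g_i)$, $(\cI_\fp)$ is admissible. Condition (A1) carries
over by the Nullstellensatz. So does $\sigma_iD=g_iD$, since $\sigma_i$ and
$\sigma_i'$ agree on $A$. By (T3), the image of $\Gamma_M$ in $\Gal(A/E)$ is dense.
It stabilizes $W$, so $W$ is defined over $E$. As $E\subseteq M'$, the set
$\bigcup_g gD'$ is stable under $\Gamma'_{M'}$. This proves (A2).

Given $R\in\cX_\fp$, consider the following conditions on $\gamma'\in\Gamma'$, one
for each $a\in A$: we ask that $a\in\gamma'R_\fp'$ if $a\in R$, and that
$a\notin\gamma'R_\fp'$ otherwise. They are finitely satisfiable, since tuples from
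$A$ have the same profiles in both frames. By saturation there is
$R'\in\cX_\fp'$ with $R'\cap A=R\cap A$. By symmetry, every $R'\in\cX'_\fp$ is
matched in this way by some $R$. For matching $R$ and $R'$, Lemma~\ref{descent}
gives $\chi_R(D)=\chi_{R'}(D')$. So (A3) carries over too.

By (T4), the problem has a solution $y'$ in $\bO'$, as required.
\end{proof}

Embedding $\tilde K$ into $\Omega$ over $K$ and restricting $\bs$, we attach to
every frame an element $\bs|_{\tilde K}\in\Gal(K)^e$. It is well defined up to
simultaneous conjugation.

\begin{Proposition}\label{equivalence}
If $\bO$ and $\bO'$ are models of $T$ such that $\bs|_{\tilde K}$ and
$\bs'|_{\tilde K}$ are conjugate, then $M$ and $M'$ satisfy the same
$\Lr$-sentences.
\end{Proposition}

\begin{proof}
As $M$ and $M'$ are definable, we may pass to elementary extensions and assume
that both frames are $\aleph_1$-saturated. Embed $\tilde K$ into $\Omega$ and
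$\Omega'$ so that $\bs$ and $\bs'$ agree on it. By (T2) and
Proposition~\ref{facts}, $R_\fp\cap\tilde K$ is conjugate to $K_\fp$ over $K$. By
(T1), applied to a primitive element, $\Gamma$ induces the full Galois group on
each finite Galois extension of $K$. So tuples from $\tilde K$ have the same
profiles in $\bO$ as in a standard frame, and the same is true for $\bO'$. Thus
the identity of $\tilde K$ is a partial isomorphism. By Lemma~\ref{forth} and
symmetry, the restrictions $A\cap M\to A'\cap M'$ of the partial isomorphisms form
a nonempty back-and-forth system between $M$ and $M'$ over $K$.
\end{proof}

\section{Decidability}

\noindent
It remains to apply compactness and to search for a formal proof.

\begin{Setting}\label{set2}
In addition to Setting~\ref{set1}, assume that $K$ is {\bf presented}, that is,
identified with a subset of $\mathbb{N}$ so that the graphs of addition and
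multiplication are recursive. Assume also that $K$ has a {\bf splitting
algorithm}, that is, irreducibility in $K[X]$ is decidable, and that each
$\fp\in\fS$ is {\bf recursive}, that is, $\cO_\fp$ is a recursive set.
\end{Setting}

\begin{Example}\label{numberfield}
A number field is Hilbertian and, presented by a basis over $\mathbb{Q}$, has a
splitting algorithm \cite[13.4.2, 19.1.3, 19.2.4]{FJ}. Its real and finite places
are recursive local primes. Indeed, the sign of a nonzero element is found by
rational approximation. The valuation of a nonzero algebraic integer is found by
testing membership in the powers of the prime ideal, which is linear algebra over
$\mathbb{Z}$. Complex places split in every extension and may be dropped from
$\fS$.
\end{Example}

In Setting~\ref{set2} the theory $T$ is recursively enumerable. The presentation
gives the diagram of $K$, the splitting algorithm gives (T1), and
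Proposition~\ref{facts}(1) gives (T2). The axioms (T3) and (T4) were described
explicitly and do not involve $K$.

\begin{Definition}
Let $N=K(a)$ be a finite Galois extension of $K$, and let $h$ be the minimal
polynomial of $a$. For $\tau\in\Gal(N/K)$ write $\tau a=r_\tau(a)$ with
$r_\tau\in K[X]$ of degree less than $\deg h$. For a subset
$\Lambda\subseteq\Gal(N/K)^e$ that is invariant under simultaneous conjugation,
the {\bf test sentence} $\lambda_{h,\Lambda}$ is
$$
 (\exists x\in\Omega)\Bigl(h(x)=0\ \wedge
 \bigvee_{(\tau_1,\dots,\tau_e)\in\Lambda}\ \bigwedge_{i=1}^e\
 \sigma_ix=r_{\tau_i}(x)\Bigr).
$$
\end{Definition}

A frame satisfies $\lambda_{h,\Lambda}$ if and only if $\bs|_N\in\Lambda$. The
test sentences can be listed effectively, together with $h$ and $\Lambda$. To do
so, list the monic irreducible $h\in K[X]$ together with $\deg h$ distinct
polynomials $r$ of smaller degree such that $h$ divides $h(r(X))$, and read off
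the Galois group by composing these polynomials modulo $h$.

For an $\Lr$-sentence $\theta$, let $\theta^M$ be its relativization to $M$, and
put $\Sigma(\theta)=\{\bs\in\Gal(K)^e:\KS(\bs)\models\theta\}$.

\begin{Lemma}\label{test}
For every $\Lr$-sentence $\theta$ there is a test sentence $\lambda$ with
$T\vdash\theta^M\leftrightarrow\lambda$.
\end{Lemma}

\begin{proof}
Write $\tilde K$ as the union of finite Galois extensions
$N_1\subseteq N_2\subseteq\dots$ of $K$. It suffices to find $j$ such that, in
models of $T$, the truth of $\theta^M$ depends only on the conjugacy class of
$\bs|_{N_j}$. If there is no such $j$, choose for each $j$ models $\bO_j$ of
$T\cup\{\theta^M\}$ and $\bO_j'$ of $T\cup\{\neg\theta^M\}$ with the same class on
$N_j$. Their ultraproducts with respect to one nonprincipal ultrafilter have the
same class on every $N_j$, since this class is described by test sentences. As
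$\Gal(K)$ is compact, they have the same class on $\tilde K$. But they disagree on
$\theta^M$, contrary to Proposition~\ref{equivalence}.
\end{proof}

\begin{Theorem}\label{main}
In Setting~\ref{set2} we have:
\begin{enumerate}
\item For each $\Lr$-sentence $\theta$, the set $\Sigma(\theta)$ is measurable and
 its measure is rational.
\item The function $\theta\mapsto\mu(\Sigma(\theta))$ is recursive.
\end{enumerate}
Consequently $\Talm$ is decidable.
\end{Theorem}

\begin{proof}
Given $\theta$, enumerate the consequences of $T$ and the test sentences until
some equivalence $\theta^M\leftrightarrow\lambda_{h,\Lambda}$ has been derived. By
Lemma~\ref{test} the search ends. Let $N$ be the splitting field of $h$. Almost
all standard frames are models of $T$, so $\Sigma(\theta)$ differs by a null set
from the open-closed set $\{\bs:\bs|_N\in\Lambda\}$. Hence it is measurable and
$$
 \mu(\Sigma(\theta))=\frac{|\Lambda|}{(\deg h)^e}.
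$$
Finally, $\theta\in\Talm$ if and only if this number is $1$.
\end{proof}

\begin{Remark}
Theorem~\ref{intro} is the special case given by Example~\ref{numberfield}.
\end{Remark}

\begin{Remark}
The measure above is $1$ exactly when $\Lambda=\Gal(N/K)^e$. Hence
$\Talm=\{\theta:T\vdash\theta^M\}$, so $T$ axiomatizes $\Talm$ in an expanded
language. The axiomatization inside the language of rings given in
\cite[Theorem~10.11]{Fehm} is a separate statement, which we neither use nor
reprove.
\end{Remark}

\appendix
\section{Real closed and $p$-adically closed fields}\label{app}

\noindent
We state the classical results used in the last two sections. Let $\fp$ be a local
prime of $K$, let $R\supseteq K$ be a field, and let $O\subseteq R$ satisfy
$O\cap K=\cO_\fp$. If $\fp$ is an ordering, we call $(R,O)$ {\bf $\fp$-closed} if
$R$ is real closed with positive cone $O$. If $\fp$ is a valuation of residue
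characteristic $p$, we call $(R,O)$ {\bf $\fp$-closed} if $R$ is $p$-adically
closed with valuation ring $O$ and has the same $p$-rank as $\fp$. This means that
$O$ is henselian, its value group is a $\mathbb{Z}$-group, and
$\dim_{\mathbb{F}_p}O/pO=\dim_{\mathbb{F}_p}\cO_\fp/p\cO_\fp$ \cite[3.1]{PR}. The
fields $\Kp$ and $K_\fp$ are $\fp$-closed.

\begin{Proposition}\label{facts}
\begin{enumerate}
\item The $\fp$-closed fields are axiomatized by the diagram of $(K,\cO_\fp)$
 together with a recursive set of sentences.
\item If $R$ is $\fp$-closed and $K\subseteq R_0\subseteq R$ is algebraically
 closed in $R$, then $R_0$ is $\fp$-closed and $R_0\prec R$.
\item Every $\fp$-closed algebraic extension of $K$ is $K$-isomorphic to $K_\fp$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) is read off from the definition. For (2) see \cite[3.13]{Prestel} and
\cite[\S3.3]{Marker} in the real case, and \cite[3.4, 5.1]{PR} in the $p$-adic
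case. For (3) see \cite[3.10]{Prestel} and \cite[3.2]{PR}. The latter applies
because the value group of $\fp$ is $\mathbb{Z}$.
\end{proof}

\begin{Lemma}\label{bounded}
The algebraic closure of a $\fp$-closed field $R$ is $\tilde KR$.
\end{Lemma}

\begin{proof}
Fix $n\geq1$. The local field $\Kp$ has only finitely many extensions of degree at
most $n$ \cite[II, \S5]{Lang}. So there is an irreducible polynomial $P$ over
$\Kp$ such that every polynomial of degree $n$ splits over the field obtained by
adjoining a root of $P$. For fixed $\deg P$, this is a first-order property of the
coefficients of $P$. By Proposition~\ref{facts} we have
$R\succ R\cap\tilde K\cong K_\fp\prec\Kp$. Hence such a $P$ exists over
$R\cap\tilde K$, and it keeps the property over $R$.
\end{proof}

\end{document}
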